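\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Nonlinear stability of leapfrogging vortex pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the stability of the Gr\"obli--Love leapfrogging motion of two point-vortex pairs for every value of the width ratio $\alpha\in(3-2\sqrt2,1)$. We first show that the motion is elliptic for $\alpha>\alpha_c:=(3-\sqrt5)/2$, parabolic for $\alpha=\alpha_c$, and hyperbolic for $\alpha<\alpha_c$. We then prove that the leading nonlinear term of the return map has a definite sign for all $\alpha\ge\alpha_c$. It follows that leapfrogging is orbitally stable in the full four-vortex problem if and only if $\alpha\ge\alpha_c$, which confirms the numerical observation made by Acheson in 2000. No resonant value is excluded, the threshold itself is stable, and the circulations may be perturbed together with the positions. As an application, we prove that stability is lost through a supercritical pitchfork bifurcation.
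\end{abstract}

\section{Introduction}

Helmholtz \cite{Helmholtz} observed in 1858 that two coaxial vortex rings may pass through each other again and again. The planar counterpart of this leapfrogging motion was found by Gr\"obli \cite{Grobli} and Love \cite{Love}. Two pairs of point vortices of equal strength travel along a common axis, the trailing pair contracts and slips through the leading one, and their roles are then exchanged. Up to similarity, these motions are indexed by the ratio $\alpha$ of the widths of the pairs at the moment of passage, and they exist precisely for $3-2\sqrt2<\alpha<1$. They are a basic example of periodic motion in the four-vortex problem \cite{EA}, and they underlie the construction of leapfrogging vortex patches in \cite{HHM}.

Most of what is known about their stability comes from computation. Acheson \cite{Acheson} found in simulations that perturbations of the mirror symmetry destroy the motion for $\alpha<0.382$, while it appears to be stable for larger $\alpha$. Toph{\o}j and Aref \cite{TA} reduced the linearized problem to a planar periodic system and identified the threshold numerically as
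\[
\alpha_c=\frac{3-\sqrt5}{2},
\]
the inverse square of the golden ratio. Whitchurch, Kevrekidis and Koukouloyannis \cite{WKK} computed Poincar\'e sections, which show regular motion around the leapfrogging orbit for $\alpha>\alpha_c$ and a supercritical pitchfork bifurcation at $\alpha_c$. Behring and Goodman \cite{BG} wrote the linearized system explicitly by using an angle as the independent variable, and confirmed the value of $\alpha_c$ to high precision by harmonic balance.

The closest rigorous result is due to Goodman and Behring \cite{GB}. Using an exact solution of the linearized system at $\alpha=\alpha_c$, found by Israel, they proved by a perturbation argument that the linear stability type changes at $\alpha_c$. This settles the linear problem for $\alpha$ near $\alpha_c$, but it does not exclude further transitions. Moreover, to our knowledge, nonlinear stability has not been established for any specified value of $\alpha$. Thus it has remained open whether Acheson's observation holds for the vortex equations themselves.

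Our aim is to answer this question for every $\alpha$. The main obstacle is that an elliptic periodic orbit of a Hamiltonian system need not be stable. To apply KAM theory, one has to control normal form coefficients. These are integrals along solutions of the linearized system, and such solutions are known explicitly only at $\alpha_c$. Arguments that bypass the coefficients, such as that of Gebhard and Ortega \cite{GO} for vortices in a domain, lose a set of parameter values. In addition, the Floquet multipliers meet resonances as $\alpha$ varies, and at $\alpha_c$ the linearized system has unbounded solutions.

We first find coordinates in which the nonlinear motion transverse to the orbit is governed by a simple periodic system. Three explicit sub- and supersolutions of the associated Riccati equation then locate the multipliers for all $\alpha$ (Theorem~\ref{thm-linear}). Next we show that the quartic form which governs the twist is the integral of a nonnegative function plus an exact derivative. This sign condition covers the nonresonant, resonant and parabolic cases at once. We conclude that leapfrogging is orbitally stable if and only if $\alpha\ge\alpha_c$, and that for these $\alpha$ it also withstands small changes of the four circulations (Theorem~\ref{thm-main}). The proofs use no computer assistance.

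The paper proceeds as follows. Section~\ref{sec-pre} defines stability and derives the transverse system. Section~\ref{sec-lin} gives the linear classification and the instability result. Section~\ref{sec-non} treats a class of area-preserving maps and proves the stability criterion. In Section~\ref{sec-app}, we use these results to describe the motion just below the threshold.

\section{Preliminaries}\label{sec-pre}

This section reduces the stability problem to the study of a planar map. Four vortices with positions $z_j\in\mathbb C$ and circulations $2\pi\Gamma_j$ move according to
\begin{equation}\label{vortex}
\overline{\dot z_j}=-i\sum_{l\ne j}\frac{\Gamma_l}{z_j-z_l},\qquad j=1,\dots,4.
\end{equation}
Let $\Gamma^0=(1,1,-1,-1)$ and $\alpha\in(3-2\sqrt2,1)$. The \emph{leapfrogging solution} is the solution of \eqref{vortex} with $\Gamma=\Gamma^0$ and
\[
z_1(0)=-z_3(0)=\frac{2i}{1+\alpha},\qquad z_2(0)=-z_4(0)=\frac{2i\alpha}{1+\alpha}.
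\]
Let $\cO_\alpha\subset\mathbb C^4$ consist of all configurations taken by this solution, together with their images under translations and rotations of the plane.

\begin{definition}
The leapfrogging solution is \emph{orbitally stable} if for every $\varepsilon>0$ there is $\delta>0$ such that each solution of \eqref{vortex} with $\Gamma=\Gamma^0$ and $\dist(z(0),\cO_\alpha)<\delta$ exists and satisfies $\dist(z(t),\cO_\alpha)<\varepsilon$ for all $t\in\R$. It is \emph{robustly stable} if the same holds for all $\Gamma\in\R^4$ with $|\Gamma-\Gamma^0|<\delta$.
\end{definition}

No symmetry is imposed on the perturbations, and the perturbed total circulation need not vanish. It is convenient to replace $\alpha$ by the increasing function
\[
m=\frac{8\alpha}{(1-\alpha)^2}\in(2,\infty).
\]
Then $\alpha=\alpha_c$ corresponds to $m=8$.

For $\Gamma$ near $\Gamma^0$ and $z$ near $\cO_\alpha$, put
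\[
p_0=\frac{\Gamma_1z_1+\Gamma_2z_2}{\Gamma_1+\Gamma_2}-\frac{\Gamma_3z_3+\Gamma_4z_4}{\Gamma_3+\Gamma_4},\qquad p_1=z_1-z_2,\qquad p_2=z_3-z_4,
\]
\[
\lambda_0=\frac1{\Gamma_1+\Gamma_2}+\frac1{\Gamma_3+\Gamma_4},\qquad
\lambda_1=\frac1{\Gamma_1}+\frac1{\Gamma_2},\qquad
\lambda_2=\frac1{\Gamma_3}+\frac1{\Gamma_4}.
\]
After rotating the configuration so that $p_0=i|p_0|$, define
\[
X=\frac{p_1+p_2}{4},\qquad Y=\frac{p_1-p_2}{4i},\qquad
I=|p_0|^2+\lambda_0\Big(\frac{|p_1|^2}{\lambda_1}+\frac{|p_2|^2}{\lambda_2}\Big).
\]
The data $(X,Y,I,\Gamma)$ determine the configuration up to a rigid motion, and they do so continuously. For $\Gamma=\Gamma^0$, the following reduction is that of \cite{EA,TA}.

\begin{lemma}\label{lem-red}
The function $I$ is a first integral of \eqref{vortex}. On each of its levels, $(X,Y)\in\mathbb C^2$ obeys a Hamiltonian system that depends analytically on $(\Gamma,I)$. For $\Gamma=\Gamma^0$ and $I=4$, the Hamiltonian is $\log(4/|F|)$ and the system is
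\begin{equation}\label{reduced}
\overline{\dot X}=-\frac{F_Y}{4F},\qquad \overline{\dot Y}=\frac{F_X}{4F},\qquad
F=\frac1{1-Y^2}-\frac1{1+X^2}.
\end{equation}
\end{lemma}

\begin{proof}
The energy $H=-\sum_{j<l}\Gamma_j\Gamma_l\log|z_j-z_l|$ is a function of $(p_0,p_1,p_2)$, and \eqref{vortex} gives
\begin{equation}\label{peq}
\dot p_j=-2i\lambda_j\,\partial H/\partial\bar p_j .
\end{equation}
Rotation invariance means that $\sum_j\operatorname{Im}(\bar p_j\,\partial H/\partial\bar p_j)=0$, whence $\dot I=0$. The vector $p_0$ turns with angular velocity $-\lambda_0|p_0|^{-1}\partial H/\partial|p_0|$. By the chain rule, in the frame that turns with it, $p_1$ and $p_2$ satisfy \eqref{peq} with $H$ replaced by
\[
H\Big(i\big(I-\lambda_0(|p_1|^2/\lambda_1+|p_2|^2/\lambda_2)\big)^{1/2},\,p_1,\,p_2\Big).
\]
This function is analytic in all its arguments, including at $\lambda_0=0$.

If $\Gamma=\Gamma^0$ and $I=4$, then $(\lambda_0,\lambda_1,\lambda_2)=(0,2,-2)$ and $p_0=2i$. The six differences $z_j-z_l$ with $j<l$ are $2(X\pm iY)$, $2i(1\pm Y)$ and $2(i\pm X)$. Hence $H=\log(4/|F|)$, and \eqref{peq} becomes \eqref{reduced}.
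\end{proof}

The leapfrogging solution has $I=4$ and starts at $X=0$, $Y=(1-\alpha)/(1+\alpha)$. It therefore corresponds to the periodic orbit
\[
\cC_\alpha=\{(X,Y)\in\R^2:\ |Y|<1,\ F=2/m\}
\]
of \eqref{reduced}. For $\Gamma$ near $\Gamma^0$, a configuration is close to $\cO_\alpha$ exactly when $(X,Y,I)$ is close to $\cC_\alpha\times\{4\}$.

We now introduce coordinates near $\cC_\alpha$ in $\mathbb C^2$, taking principal branches throughout. Let
\[
\xi=\frac{X}{\sqrt{1+X^2}},\qquad \eta=\frac{Y}{\sqrt{1-Y^2}},\qquad A=1-\xi^2,\qquad B=1+\eta^2 .
\]
Then $F=\xi^2+\eta^2$. Define real coordinates $m,\chi,\mu$ and $\psi\in\R/4\pi\Z$ by
\[
F=\frac2m e^{i\chi},\qquad (\xi,\eta)=\sqrt F\,(\cos\vartheta,\sin\vartheta),\qquad 2\vartheta=\psi+i\mu .
\]
On $\cC_\alpha$ we have $\chi=\mu=0$, and $m$ has the value given above. Throughout the paper, a prime denotes $d/d\psi$, and
\[
c=\cos\psi,\qquad s=\sin\psi,\qquad k=m-c>1,\qquad D=k^2-1 .
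\]
Set $K=me^{-i\chi}-\cos(\psi+i\mu)$, so that $A=F(K-1)/2$ and $B=F(K+1)/2$. Finally, define real functions $\sigma,\gamma,u,v,S$ by
\[
\sigma+2i\gamma=\log\frac{K+1}{K-1},\qquad u=\tfrac13\tan3\gamma,\qquad v=\sinh\mu,\qquad S=\cosh\mu .
\]
On $\cC_\alpha$ we have $K=k$, $u=v=0$ and $\partial u/\partial\chi=m/D\ne0$. Thus $(m,\psi,u,v)$ are analytic coordinates near $\cC_\alpha$. We write $w=(u,v)$, and $O_j$ for a remainder of order $|w|^j$.

\begin{lemma}\label{lem-trans}
Along solutions of \eqref{reduced} near $\cC_\alpha$, $m$ is constant, $\dot\psi>0$, and
\begin{equation}\label{exact}
u'=\frac{\sinh\sigma\,(v\cos\gamma+s\sin\gamma)}{2S\cos^33\gamma},\qquad v'=3cu .
\end{equation}
This system is odd in $w$ and $2\pi$-periodic in $\psi$. Moreover,
\begin{equation}\label{expansion}
u'=\frac kD\,(v+su-W)+O_5,
\end{equation}
where
\begin{gather}
W=(v+su)(a_0v^2-a_1suv+a_2u^2)+\tfrac12u^2v+\tfrac{19}6su^3,\label{W}\\
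a_0=\frac12-\frac{k^2+1}{2kD}\Big(c+\frac{s^2}m\Big),\qquad
a_1=\frac{k^2+1}{km},\qquad
a_2=(k^2+1)\Big(1-\frac D{2km}\Big)-\frac{27}2 .\notag
\end{gather}
\end{lemma}

\begin{proof}
Since $d\xi/dX=A^{3/2}$ and $d\eta/dY=B^{3/2}$, system \eqref{reduced} reads
\[
\dot\xi=-\frac{\Omega\bar\eta}{2\bar F},\qquad \dot\eta=\frac{\bar\Omega\bar\xi}{2\bar F},\qquad
\Omega:=A^{3/2}\,\overline{B^{3/2}}=|\Omega|e^{-3i\gamma}.
\]
Therefore
\[
\dot\vartheta=\frac{\xi\dot\eta-\eta\dot\xi}{F}=\frac{\bar\Omega|\cos\vartheta|^2+\Omega|\sin\vartheta|^2}{2|F|},\qquad
\frac{\dot F}F=-\frac{2i}{|F|}\operatorname{Im}\big(\Omega\cos\vartheta\,\overline{\sin\vartheta}\big).
\]
We have $|\cos\vartheta|^2+|\sin\vartheta|^2=S$, $|\cos\vartheta|^2-|\sin\vartheta|^2=c$ and $2\cos\vartheta\,\overline{\sin\vartheta}=s-iv$. Hence $\dot m=0$ and
\[
(\dot\psi,\dot\mu,\dot\chi)=\frac{|\Omega|}{|F|}\big(S\cos3\gamma,\ c\sin3\gamma,\ v\cos3\gamma+s\sin3\gamma\big).
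\]
This gives $\dot\psi>0$, $v'=3cu$ and $S\chi'=v+3su$. Differentiating $K=me^{-i\chi}-cS+isv$ and using $S'=3cuv/S$, we find
\[
K'=-i\chi'K+\frac{s-3uv}S .
\]
Since $2K/(K^2-1)=\sinh(\sigma+2i\gamma)$ and $2/(K^2-1)=\cosh(\sigma+2i\gamma)-1$, the imaginary part of the identity $(\sigma+2i\gamma)'=-2K'/(K^2-1)$ is
\[
2S\gamma'=\sinh\sigma\,\big[(v+s\tan3\gamma)\cos2\gamma-(s-v\tan3\gamma)\sin2\gamma\big]
=\sinh\sigma\,\frac{v\cos\gamma+s\sin\gamma}{\cos3\gamma}.
\]
As $u'=\gamma'/\cos^23\gamma$, this proves \eqref{exact}. Periodicity is clear. The substitution $(\chi,\mu)\mapsto(-\chi,-\mu)$ conjugates $K$, so it preserves $\sigma$ and changes the signs of $\gamma,u,v$. Thus \eqref{exact} is odd.

To obtain the expansion, write $K=k-e-iy$ with $e,y$ real. Then
\[
\sin2\gamma=\frac{2y}{|K^2-1|},\qquad \sinh\sigma=\frac{2(k-e)}{|K^2-1|},\qquad |K^2-1|^2=(|K|^2-1)^2+4y^2 .
\]
The first identity gives $y=Du+O_3$. From $|K+cS-isv|=m$ we get
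\[
e=\frac12\Big(cv^2+\frac{(Du+sv)^2}m\Big)+O_4 .
\]
Consequently $|K^2-1|=D\big(1-2ke/D+(k^2+1)u^2\big)+O_4$, and
\[
\sinh\sigma=\frac{2k}D\Big[1+(k^2+1)\Big(\frac e{kD}-u^2\Big)\Big]+O_4 .
\]
Since $\gamma=u-3u^3+O_5$, we also have
\[
v\cos\gamma+s\sin\gamma=v+su-\tfrac12u^2v-\tfrac{19}6su^3+O_5,\qquad
\frac1{S\cos^33\gamma}=1-\tfrac12v^2+\tfrac{27}2u^2+O_4 .
\]
Multiplying the last three expansions yields \eqref{expansion}.
\end{proof}

For fixed $m$, let $P$ be the map $w(0)\mapsto w(2\pi)$ of system \eqref{exact}. It is odd and analytic near $0$. The isoenergetic return map of $\cC_\alpha$ to the section $\psi=0$ is $T=P^2$. Being such a return map, $T$ preserves an analytic area form.

\section{Linear stability and instability}\label{sec-lin}

We now locate the spectrum of $L:=DP(0)$. By Lemma~\ref{lem-trans}, the linearized system is
\begin{equation}\label{linear}
u'=\frac kD(v+su),\qquad v'=3cu .
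\end{equation}
Let $U(\psi)$ be its fundamental matrix with $U(0)=\mathrm{Id}$, so that $L=U(2\pi)$. Since $ks/D=D'/(2D)$, we have $\det U(\psi)=(D(\psi)/D(0))^{1/2}$. Write
\[
U(\pi)=\begin{pmatrix}u_1&u_2\\ v_1&v_2\end{pmatrix},\qquad \Delta=u_1v_2-u_2v_1>0 .
\]
System \eqref{linear} is invariant under $(\psi,u,v)\mapsto(2\pi-\psi,u,-v)$. With $R=\operatorname{diag}(1,-1)$, this gives $RU(2\pi-\psi)=U(\psi)RL$. Taking $\psi=\pi$, we obtain
\begin{equation}\label{L}
L=RU(\pi)^{-1}RU(\pi)=\frac1\Delta\begin{pmatrix}u_1v_2+u_2v_1&2u_2v_2\\ 2u_1v_1&u_1v_2+u_2v_1\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{trace}
\det L=1,\qquad \tr L+2=\frac{4u_1v_2}\Delta,\qquad \tr L-2=\frac{4u_2v_1}\Delta .
\end{equation}
It thus suffices to determine four signs.

The slope $Z=v/u$ satisfies the Riccati equation $Z'=3c-(k/D)Z(Z+s)$. We compare its solutions with explicit sub- and supersolutions. This technique goes back to Sturm and Pr\"ufer; see \cite[Remark~4.1]{LZ} for its use in locating the multipliers of planar periodic systems. To pass through the poles, we put $(u,v)=|w|(\sin\varphi,\cos\varphi)$. The Riccati equation then becomes
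\begin{equation}\label{angle}
\varphi'=G(\psi,\varphi):=\frac kD\cos\varphi\,(\cos\varphi+s\sin\varphi)-3c\sin^2\varphi .
\end{equation}
If $(\tilde u,\tilde v)$ is any nowhere vanishing $C^1$ curve with angle $\tilde\varphi$, then
\begin{equation}\label{defect}
\tilde\varphi'-G(\psi,\tilde\varphi)=\frac{\tilde v\,e_1-\tilde u\,e_2}{\tilde u^2+\tilde v^2},\qquad
e_1:=\tilde u'-\frac kD(\tilde v+s\tilde u),\quad e_2:=\tilde v'-3c\tilde u .
\end{equation}
Suppose that the right-hand side is positive (negative) on $(0,\pi)$. By the comparison theorem, the solution of \eqref{angle} with $\varphi(0)=\tilde\varphi(0)$ then satisfies $\varphi(\pi)<\tilde\varphi(\pi)$ (respectively $\varphi(\pi)>\tilde\varphi(\pi)$).

\begin{lemma}\label{lem-signs}
For every $m>2$, we have $u_1>0$, $u_2>0$ and $v_1<0$, and $v_2$ has the sign of $m-8$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\varphi_2$ be the solutions of \eqref{angle} with $\varphi_1(0)=\pi/2$ and $\varphi_2(0)=0$. They are the angles of the two columns of $U$. Set $g=\sin(\psi/2)$ and $h=\cos(\psi/2)$. In the calculations below we use $k'=s$, $sg=(1-c)h$ and $sh=(1+c)g$.

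First take $(\tilde u,\tilde v)=(1,3s)$. Its angle equals $\pi/2$ at $\psi=0$ and at $\psi=\pi$, and $\tilde ve_1-\tilde ue_2=-12ks^2/D$. Hence $\varphi_1(\pi)>\pi/2$.

Next take
\[
\tilde u=h(k-1)^{1/2}\big((m+2)k+2m+2\big),\qquad
\tilde v=-\tfrac12(m+2)\,g(k-1)^{3/2}(2k-m+2).
\]
We have $\tilde u>0$ on $[0,\pi)$ and $\tilde v<0$ on $(0,\pi]$, and the angle runs from $\pi/2$ to $\pi$. Differentiation gives
\begin{align*}
\tilde u'&=-\tfrac12gk(k-1)^{-1/2}\big(4(m+2)k-3m^2-8m-8\big)=\frac kD(\tilde v+s\tilde u),\\
\tilde v'&=-\tfrac14(m+2)h(k-1)^{1/2}\big(12k^2-(14m-12)k+3m^2-4m\big).
\end{align*}
Thus $e_1=0$ and
\[
e_2=-\tfrac14m(m+8)(m+2+2c)\,h(k-1)^{1/2}<0\quad\text{on }(0,\pi).
\]
Hence $\varphi_1(\pi)<\pi$. Together with the first step, this proves $u_1>0>v_1$. Since $G(\psi,0)>0$, we also have $0<\varphi_2(\pi)<\varphi_1(\pi)<\pi$, so $u_2>0$.

Finally take
\begin{equation}\label{curve3}
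\tilde u=g(k+1)^{1/2}(3m+10-6c),\qquad \tilde v=h(k+1)^{3/2}(m+10-6c).
\end{equation}
Both components are positive on $(0,\pi)$, and the angle runs from $0$ to $\pi/2$. Here
\begin{align*}
\tilde u'&=h(k+1)^{-1/2}\big(\tfrac32m^2+14m+16-(12m+28)c+12c^2\big),\\
\tilde v+s\tilde u&=h(k+1)^{1/2}\big(m^2+14m+20-(10m+32)c+12c^2\big),\\
\tilde v'&=g(k+1)^{1/2}\big(-\tfrac12m^2+2m+16+(11m+14)c-18c^2\big).
\end{align*}
With $\tau=\frac12(k+1)^{1/2}(m+4-4c)>0$, it follows that
\[
e_1=(m-8)\frac{\tau h}{k-1},\qquad e_2=-(m-8)\tau g .
\]
So $\tilde ve_1-\tilde ue_2$ has the sign of $m-8$, and therefore $\pi/2-\varphi_2(\pi)$ has this sign as well. Since $0<\varphi_2(\pi)<\pi$, the same is true of $v_2$.
\end{proof}

\begin{theorem}\label{thm-linear}
Let $3-2\sqrt2<\alpha<1$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha_c$, then $|\tr L|<2$, so that $\cC_\alpha$ is elliptic.
\item[(ii)] If $\alpha=\alpha_c$, then $L=-\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)$ with $\ell>0$.
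\item[(iii)] If $\alpha<\alpha_c$, then $\tr L<-2$, and the leapfrogging solution is not orbitally stable.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on $L$ follow from \eqref{L}, \eqref{trace} and Lemma~\ref{lem-signs}, with $\ell=2u_1/u_2$. In case (iii), $0$ is a hyperbolic fixed point of $T$. Fix $w_0\neq0$ on its local unstable manifold, so that $T^{-j}w_0\to0$. There are then solutions of \eqref{reduced} that start arbitrarily close to $\cC_\alpha$ and reach the point $w_0\notin\cC_\alpha$. This proves instability.
\end{proof}

\begin{remark}
For $m=8$, the curve \eqref{curve3} solves \eqref{linear}. It is the exact solution of \cite{GB}, written in our coordinates. The golden ratio enters because the two defects of this curve share the factor $m-8$, and $m=8$ is equivalent to $\alpha^2-3\alpha+1=0$.
\end{remark}

\section{A criterion for nonlinear stability}\label{sec-non}

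We turn to the range $\alpha\ge\alpha_c$. We first isolate a sign condition that implies stability whatever the multipliers are, and then verify it for the leapfrogging orbit.

\subsection{A class of area-preserving maps}

We use Moser's small twist theorem \cite{Moser} in the following form; see also \cite[\S\S32--34]{SM} and \cite{Ortega01}. Given $\theta_0\in\R$, there are $l\in\mathbb N$ and $\varepsilon_0>0$ with the following property. Let $0<\kappa<1$, and let
\begin{equation}\label{twist}
(\theta,r)\mapsto\big(\theta+\theta_0+\kappa r+\kappa f_1(\theta,r),\ r+\kappa f_2(\theta,r)\big)
\end{equation}
be a smooth injective map on $(\R/2\pi\Z)\times[1,2]$ with $\|f_1\|_{C^l}+\|f_2\|_{C^l}<\varepsilon_0$. Suppose that every noncontractible Jordan curve in this annulus meets its image. Then one such curve is invariant.

Write $[w,\tilde w]=u\tilde v-v\tilde u$, and let $V_E=(-E_v,E_u)$ be the Hamiltonian vector field of a function $E$. If $E$ is a quartic form, then $[w,V_E(w)]=4E(w)$. An odd analytic map with invertible linear part can be written as
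\[
T(w)=\cL\big(w+N(w)+O_5\big),
\]
where $N$ is homogeneous of degree three. We call $\Phi(w)=[w,N(w)]$ the \emph{quartic form} of $T$. A \emph{coboundary} is a form $J\circ\cL-J$, where $J$ is any quartic form.

The next lemma is assembled from known arguments. The use of a sign condition to treat all resonances together is due to Ortega \cite{Ortega94}, and the parabolic case goes back to Sim\'o \cite{Simo} and Aharonov and Elias \cite{AE}. We include a proof because we need uniformity in parameters.

\begin{lemma}\label{lem-maps}
Let $T_\beta$ be maps of a neighborhood of $0\in\R^2$ into $\R^2$, analytic in $w$ and in a finite-dimensional parameter $\beta$, each of which preserves an analytic area form. Assume that $T=T_0$ is odd, that its quartic form is the sum of a positive definite form and a coboundary, and that its linear part satisfies one of the following conditions:
\begin{enumerate}
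\item[(a)] $\cL$ is conjugate to a rotation;
\item[(b)] $\cL=\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)$ with $\ell>0$.
\end{enumerate}
Then for every neighborhood $\mathcal U$ of $0$ there is $\delta>0$ such that, for $|\beta|<\delta$, there is a set $\mathcal D_\beta$ with $T_\beta(\mathcal D_\beta)=\mathcal D_\beta$ and $\{|w|<\delta\}\subset\mathcal D_\beta\subset\mathcal U$.
\end{lemma}

\begin{proof}
We first show that, in suitable rescaled coordinates, $T$ has the form \eqref{twist} with arbitrarily small $f_1,f_2$.

Consider case (a). An odd change of variables $w\mapsto w+C(w)+O_5$, with $C$ cubic, replaces $N$ by $N+\cL^{-1}C\circ\cL-C$. Since $\det\cL=1$, it adds to $\Phi$ the coboundary of $J=[w,C(w)]$. Because $T$ is odd, we may take its invariant density $f$ to be even, with $f(0)=1$. After the odd change $(u,v)\mapsto(u,\int_0^vf(u,t)\,dt)$, the map $T$ preserves $du\wedge dv$. Then $\operatorname{div}N=0$, that is, $N=V_{\Phi/4}$.

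Composition with $\cL$ is a semisimple operator on quartic forms, with eigenvalues of modulus one. Hence
\[
\bar\Phi=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\Phi\circ\cL^j
\]
exists, is $\cL$-invariant, and differs from $\Phi$ by a coboundary. Averaging annihilates coboundaries, so $\bar\Phi$ is positive definite. The time-one map of $V_{J/4}$ is odd, preserves $du\wedge dv$, and adds the coboundary of $J$ to $\Phi$. We may therefore assume that $N=V_E$ with $E=\bar\Phi/4$. After the scaling $w\mapsto\epsilon w$, the map becomes
\begin{equation}\label{casea}
w\mapsto\cL\big(w+\epsilon^2V_E(w)+O(\epsilon^4)\big).
\end{equation}
The orbits of $V_E$ are closed, and their angular frequency $r$ is a positive multiple of $E^{1/2}$. Let $\theta\in\R/2\pi\Z$ be $r$ times the travel time from a fixed ray. Then $(\theta,r)$ are analytic coordinates on $\R^2\setminus\{0\}$ in which $V_E=r\,\partial_\theta$. The map $\cL$ preserves $r$ and commutes both with the flow of $V_E$ and with dilations. So it acts by $\theta\mapsto\theta+\theta_0$, where $\theta_0$ is constant. Thus \eqref{casea} has the form \eqref{twist}, with $\kappa=\epsilon^2$ and $f_1,f_2=O(\epsilon^2)$ in $C^l$.

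In case (b), the vector $(0,1)$ is fixed by $\cL$, so all coboundaries vanish at it. Hence $n:=\Phi(0,1)>0$, and the first component of $N(0,1)$ is $-n$. After the scaling $(u,v)\mapsto(\epsilon^2u,\epsilon v)$, the map becomes
\[
w\mapsto w+\epsilon V_E(w)+O(\epsilon^2),\qquad E=\tfrac12\ell u^2+\tfrac14nv^4 .
\]
The orbits of $V_E$ are again closed, and their frequency $r$ is a positive multiple of $E^{1/4}$. Defining $\theta$ as before from the positive $v$-axis, we obtain \eqref{twist} with $\theta_0=0$, $\kappa=\epsilon$ and $f_1,f_2=O(\epsilon)$ in $C^l$.

In either case, fix $\epsilon$ so small that $\|f_1\|_{C^l}+\|f_2\|_{C^l}<\varepsilon_0/2$ and that the disc $\{r\le2\}$ lies in $\mathcal U$. For small $\beta$, the map $T_\beta$ is injective on this disc, it has the form \eqref{twist} with perturbation smaller than $\varepsilon_0$, and $T_\beta(0)\in\{r<1\}$. A noncontractible Jordan curve in $\{1\le r\le2\}$ and its image both surround $T_\beta(0)$, and they enclose the same invariant area. They must therefore meet. The twist theorem provides an invariant curve, and we take for $\mathcal D_\beta$ the region that it bounds.
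\end{proof}

\subsection{The sign of the quartic form}

The following estimate is the central step of the proof.

\begin{lemma}\label{lem-sign}
If $m\ge8$, then the quartic form of $P$ can be written as $\Phi=\Phi_++J\circ L-J$, where $\Phi_+$ is positive definite and $J$ is a quartic form.
\end{lemma}

\begin{proof}
Let $(u,v)=U(\psi)w_0$ be a nonzero solution of \eqref{linear}. By \eqref{expansion} and variation of constants,
\[
N(w_0)=\int_0^{2\pi}U(\psi)^{-1}\binom{-kW/D}{0}\,d\psi,
\]
where $W$ is evaluated along this solution. Using the formula for $\det U$, we get
\begin{equation}\label{Phi}
\Phi(w_0)=D(0)^{1/2}\int_0^{2\pi}kD^{-3/2}\,vW\,d\psi .
\end{equation}

We begin with bounds on the coefficients in \eqref{W}. Since $m\ge8$ and $|k-m|\le1$, we have $k\ge7$ and $D\ge48$. Hence $(k^2+1)/(2kD)<1/12$ and $|c+s^2/m|\le9/8$, while $a_1=(k+1/k)/m$. This gives
\begin{equation}\label{a01}
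\tfrac25\le a_0\le\tfrac35,\qquad 0<a_1\le\tfrac87 .
\end{equation}
Set $\rho=a_2/D$ and $\nu=D/(40m^2)$. We claim that
\begin{equation}\label{box}
\tfrac14\le\rho\le\tfrac35,\qquad \tfrac1{60}\le\nu\le\tfrac1{30}.
\end{equation}
The bounds on $\nu$ follow from $|D-m^2|\le2m\le m^2/4$. Next, $D/(2km)\ge(m-2)/(2m-2)\ge3/7$, so $a_2\le\frac47(D+2)-\frac{27}2<\frac35D$. On the other hand, $D/(2km)<k/(2m)$ implies
\[
a_2-\frac D4>(k^2+1)\Big(\frac34-\frac k{2m}\Big)-13 .
\]
If $k\ge9$, then $k/(2m)\le9/16$, and the product on the right is at least $246/16>13$. If $7\le k\le9$, the product is at least $(k^2+1)(12-k)/16$. This function is concave on $[7,9]$, with endpoint values $250/16$ and $246/16$. Thus \eqref{box} holds.

Put $q=su$. By \eqref{W},
\[
vW=v^2(v+q)(a_0v-a_1q)+u^2\big[(a_2+\tfrac12)v^2+(a_2+\tfrac{19}6)qv\big].
\]
The inequality $(a_0+\frac87)^2\le6a_0$ holds at $a_0=\frac25$ and at $a_0=\frac35$, and hence between them by convexity. Minimizing over $v$ and using \eqref{a01}, we obtain
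\[
(v+q)(a_0v-a_1q)\ge-\frac{(a_0+a_1)^2}{4a_0}\,q^2\ge-\frac32u^2 .
\]
Therefore
\begin{equation}\label{lower}
vW\ge u^2\big[(a_2-1)v^2+(a_2+\tfrac{19}6)qv\big].
\end{equation}

The right-hand side of \eqref{lower} is indefinite, and we correct it by an exact derivative. System \eqref{linear} gives $u'=k(v+q)/D$ and $(v-3q)'=-3su'$. Consequently, the function
\[
\mathcal J=\frac{D^{3/2}u^3(v-3q)}{40m^2}
\]
satisfies
\begin{align*}
\mathcal J'&=\frac{kD^{1/2}}{40m^2}\,u^2\big[3q(v-3q)+3(v+q)(v-4q)\big]\\
&=kD^{-1/2}\nu\,u^2\,(3v^2-6qv-21q^2).
\end{align*}
Combining this with \eqref{lower}, we arrive at
\begin{equation}\label{key}
kD^{-3/2}vW-\mathcal J'\ \ge\ kD^{-1/2}u^2\Big[\Big(\rho-\frac1D-3\nu\Big)v^2+\Big(\rho+\frac{19}{6D}+6\nu\Big)qv+21\nu q^2\Big].
\end{equation}
Since $1/D<1/40$ and $19/(6D)<1/15$, the quadratic form in brackets is positive definite provided that
\begin{equation}\label{disc}
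\big(\rho+\tfrac1{15}+6\nu\big)^2<84\nu\big(\rho-\tfrac1{40}-3\nu\big).
\end{equation}
The left side minus the right side is convex in $\rho$ and convex in $\nu$. It is thus enough to check \eqref{disc} at the corners of the rectangle \eqref{box}, where the two sides take the following values:
\[
\begin{array}{c|cccc}
(\rho,\nu)&(\frac14,\frac1{60})&(\frac14,\frac1{30})&(\frac35,\frac1{60})&(\frac35,\frac1{30})\\[1mm]\hline
\text{left side}&(25/60)^2<0.18&(31/60)^2<0.27&(46/60)^2<0.59&(52/60)^2<0.76\\
\text{right side}&0.245&0.35&0.735&1.33
\end{array}
\]

Hence the right-hand side of \eqref{key} is nonnegative, and it is positive wherever $su\ne0$. The function $u$ cannot vanish on an interval, since $v$ would then vanish there too. It follows that
\[
\Phi_+(w_0):=D(0)^{1/2}\int_0^{2\pi}\big(kD^{-3/2}vW-\mathcal J'\big)\,d\psi>0 .
\]
Finally, $q=0$ and $D=D(0)$ at $\psi=0$ and $\psi=2\pi$. So \eqref{Phi} gives the assertion with $J(u,v)=D(0)^2u^3v/(40m^2)$.
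\end{proof}

\subsection{The stability threshold}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $3-2\sqrt2<\alpha<1$. The leapfrogging solution is orbitally stable if and only if
\[
\alpha\ge\frac{3-\sqrt5}2 .
\]
For every such $\alpha$, it is robustly stable.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm-linear}(iii), we may assume that $m\ge8$. The return map $T=P^2$ is odd and has linear part $\cL=L^2$. By Theorem~\ref{thm-linear}, $\cL$ satisfies condition (a) of Lemma~\ref{lem-maps} if $m>8$, and condition (b) if $m=8$. The cubic term of $T$ is $N+L^{-1}N\circ L$. By Lemma~\ref{lem-sign}, the quartic form of $T$ is therefore
\[
\Phi+\Phi\circ L=(\Phi_++\Phi_+\circ L)+J\circ\cL-J,
\]
which is a positive definite form plus a coboundary.

Now consider the Hamiltonian systems of Lemma~\ref{lem-red} for $(\Gamma,I)$ near $(\Gamma^0,4)$. The unperturbed Hamiltonian equals $\log2m$. So near $\cC_\alpha$ we may use the perturbed Hamiltonian as a coordinate in place of $m$, and we still have $\dot\psi>0$. On each nearby energy level, the return map to $\psi=0\pmod{4\pi}$ is an area-preserving map $T_\beta$ of the variable $w$. Here $\beta$ denotes the deviation of $\Gamma$, $I$ and the energy from their unperturbed values. This family is analytic, and $T_0=T$.

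Let $\varepsilon>0$. By continuous dependence, there is a neighborhood $\mathcal U$ of $w=0$ such that, for small $\beta$, every solution starting on the section in $\mathcal U$ remains within $\varepsilon$ of $\cO_\alpha$ until its next return. Lemma~\ref{lem-maps} gives $\delta>0$ and invariant sets $\mathcal D_\beta\subset\mathcal U$ containing $\{|w|<\delta\}$. Suppose that $|\Gamma-\Gamma^0|$ and $\dist(z(0),\cO_\alpha)$ are sufficiently small. Then $|\beta|<\delta$, and the solution last crossed the section at a point with $|w|<\delta$. All its crossings, past and future, thus lie in $\mathcal D_\beta$. Since the return times are bounded away from zero, the solution is global, and it stays within $\varepsilon$ of $\cO_\alpha$ for all $t\in\R$.
\end{proof}

\begin{remark}
At $\alpha=\alpha_c$, the linearized system has linearly growing solutions by Theorem~\ref{thm-linear}(ii). Stability at the threshold is therefore a nonlinear effect.
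\end{remark}

\begin{remark}
Along the perturbed solutions in Theorem~\ref{thm-main}, $\dot\psi$ is bounded below by a positive constant, so the two pairs overtake each other infinitely often. Perpetual leapfrogging thus occurs on an open set of positions and circulations. The theorem concerns point vortices only, and we make no claim about the stability of the vortex patches of \cite{HHM}.
\end{remark}

\section{Applications}\label{sec-app}

We give two consequences for $\alpha$ slightly smaller than $\alpha_c$. Both agree with the Poincar\'e sections computed in \cite{WKK}.

\subsection{Asymmetric leapfrogging}

Reflection in the axis of motion acts on the reduced system by $(X,Y)\mapsto(\bar X,\bar Y)$, that is, by $w\mapsto-w$. A nonzero fixed point of $T$ is therefore a periodic leapfrogging motion without mirror symmetry.

\begin{proposition}
There is a neighborhood $\mathcal U$ of $w=0$ with the following property for all $m$ close to $8$. If $m\ge8$, then $0$ is the only fixed point of $T$ in $\mathcal U$. If $m<8$, then there are exactly two further fixed points $\pm w_m$ in $\mathcal U$. They are elliptic and tend to $0$ as $m\to8$.
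\end{proposition}

\begin{proof}
Let $Q=-P$, so that $T=Q^2$. By Theorem~\ref{thm-linear}(ii), the map $\mathrm{Id}+Q$ is injective near $0$. If $Q^2w=w$, this map takes the same value at $w$ and at $Qw$, whence $Qw=w$. It thus suffices to find the zeros of $(F_1,F_2):=Qw-w$. By \eqref{L}, its linear part is
\[
-\frac2\Delta\begin{pmatrix}u_1v_2&u_2v_2\\ u_1v_1&u_1v_2\end{pmatrix}.
\]
Since $\partial_uF_2(0)=\ell>0$ at $m=8$, the equation $F_2=0$ determines an odd analytic function $u=\hat u(v,m)=-(v_2/v_1)v+O(v^3)$. We can then write $F_1(\hat u,v)=v\,b(v^2,m)$ with $b$ analytic, and $b(0,m)=2v_2/v_1$. By Lemma~\ref{lem-signs}, $b(0,m)$ has the sign of $8-m$.

At $m=8$ we have $L(0,1)=(0,-1)$, so Lemma~\ref{lem-sign} gives $n:=\Phi(0,1)>0$. Moreover $\hat u=O(v^3)$, and hence $F_1(\hat u,v)=-nv^3+O(v^5)$. Thus $\partial_1b(0,8)=-n<0$. By the implicit function theorem, $b(\cdot,m)$ has a unique small zero, which has the sign of $8-m$ and tends to $0$ as $m\to8$. This proves the count of fixed points.

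At $\pm w_m$ we have $\det DT=1$. Since $\det DQ$ is close to $1$, it follows that $\det DQ=1$, and
\[
2-\tr DQ=\det(DQ-\mathrm{Id})=-\partial_uF_2\cdot2v^2\,\partial_1b(v^2,m).
\]
The last expression is positive and small, so these fixed points are elliptic.
\end{proof}

\subsection{Confinement below the threshold}

Acheson \cite{Acheson} saw the quartet disintegrate only for $\alpha$ well below $\alpha_c$. The next result shows that small perturbations cannot cause disintegration near the threshold.

\begin{proposition}
For every $\varepsilon>0$ there are $\alpha_0<\alpha_c$ and $\delta>0$ with the following property. If $\alpha_0<\alpha<\alpha_c$, $|\Gamma-\Gamma^0|<\delta$ and $\dist(z(0),\cO_\alpha)<\delta$, then $\dist(z(t),\cO_\alpha)<\varepsilon$ for all $t\in\R$.
\end{proposition}

\begin{proof}
The Hausdorff distance between $\cO_\alpha$ and $\cO_{\alpha_c}$ tends to zero as $\alpha\to\alpha_c$. The assertion follows from Theorem~\ref{thm-main}, applied at $\alpha_c$ with $\varepsilon/2$ in place of $\varepsilon$.
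\end{proof}

\end{document}
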